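\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defrem}[theorem]{Definition and Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
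\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{\|#1\|_{\sharp}}

\begin{document}

\begin{center}
{\bf\Large A phase transition for the von Neumann algebras}

\vspace{6pt}
{\bf\Large generated by bi-free pairs of faces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
To every pair of faces we attach a weight in $[0,1]$, computed from its
$(\ell,r)$-cumulant of order two. If the weights of a bi-free family add up
to less than $1$, then its left and right faces generate a direct summand
of their von Neumann tensor product. If the sum exceeds $1$, then the
generated algebra has a summand $B(\cK)$, and this summand is the only place
where the faces fail to satisfy the spatial tensor norm bound. Neither
traciality nor commutation of the faces is assumed. For free products of
inclusions of type III factors with a common cyclic and separating vector we
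obtain an exact dichotomy: the inclusion is split or has trivial relative
commutant, according to an explicit inequality. In particular, finite free
products of type III Borchers triples have trivial double cone algebras,
which settles a problem left open by Longo, Tanimoto and Ueda.
\end{abstract}

\section{Introduction}

Bi-free independence was introduced by Voiculescu \cite{V} in order to study
left and right actions on a free product space together. Mastnak and Nica
\cite{MN} computed joint moments of left and right canonical operators by
means of double-ended queues, and were led to the $(\ell,r)$-cumulants.
Charlesworth, Nelson and Skoufranis \cite{CNS} proved that these cumulants
characterize bi-freeness. The present paper takes the step from moments to
operator algebras: what von Neumann algebra do the left and right faces of a
bi-free family generate?

\bigskip
{\bf 1.1 A motivating case, on the full Fock space.}

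Let $d\geq2$, and let $L_i,R_i$ be the left and right creation operators on
the full Fock space over $\bC^{2d}$. Given real numbers $r_i$ with
$0<|r_i|<1$, put
\begin{equation}\label{fock}
s_i=L_i+L_i^*,\qquad
t_i=r_i(R_i+R_i^*)+\sqrt{1-r_i^2}\,(R_{d+i}+R_{d+i}^*),\qquad 1\leq i\leq d.
\end{equation}
The $s_i$'s commute with the $t_j$'s, and each of the two families generates
a copy of the free group factor $L(\mathbb F_d)$. We will see that the
algebra $\cM$ which they generate together, on the cyclic subspace of the
vacuum, is
\begin{equation}\label{fockanswer}
\cM\cong
\begin{cases}
L(\mathbb F_d)\vt L(\mathbb F_d),&\text{if } r_1^2+\cdots+r_d^2\leq1,\\[2pt]
B(\ell^2)\oplus\bigl(L(\mathbb F_d)\vt L(\mathbb F_d)\bigr),
&\text{if } r_1^2+\cdots+r_d^2>1.
\end{cases}
\end{equation}
Our main point is that this transition is a general feature of bi-freeness.
We begin by saying what replaces the number $r_i^2$.

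\bigskip
{\bf 1.2 The weight of a pair of faces.}

A {\em pair of faces} will mean a pair $(A,B)$ of von Neumann algebras on a
Hilbert space $H$, with a unit vector $\Omega$ which is separating for $A$,
separating for $B$, and cyclic for $A\vee B$. The two algebras need not
commute. Put $\varphi(x)=\ip{x\Omega}{\Omega}$ and
$A^\circ=A\cap\ker\varphi$. We write $\hat a$ for the image of $a$ in the GNS
space $L^2(A)$, and $\Delta_A$, $\sigma^A_t$ for the modular operator and
group of $\varphi|_A$. The Hilbertian norm
\[
\sn{a}:=\|\Delta_A^{1/4}\hat a\|
\]
satisfies $\sn{a^*}=\sn a$, and is the usual $L^2$-norm when $\varphi|_A$ is
a trace. The same notations are used for $B$.

If $A$ and $B$ commute, let $\gamma\in[0,\infty]$ be the square of the
Hilbert--Schmidt norm, with respect to $\sn{\cdot}$, of the bilinear form
\[
\kappa_{(\ell,r)}(a,b)=\varphi(ab)-\varphi(a)\varphi(b),\qquad a\in A,\ b\in B.
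\]
If they do not commute, put $\gamma=\infty$. The {\em weight} of the pair is
\[
w(A,B):=\frac{\gamma}{1+\gamma}\in[0,1].
\]
It vanishes precisely when $A$ and $B$ are classically independent.

The {\em maximal correlation} of the pair is the cosine of the angle between
$A^\circ\Omega$ and $B^\circ\Omega$. When the faces commute, the algebraic
tensor product $A\odot B$ acts on $H$ and carries two states,
\[
\omega(a\otimes b)=\varphi(ab),\qquad \psi(a\otimes b)=\varphi(a)\varphi(b).
\]
We call a commuting pair {\em stationary} if $\omega$ is invariant under
$\sigma_t^A\otimes\sigma_t^B$. We call it {\em regular} if
$\psi(x)=\ip{x\Omega}{\zeta}$ for some $\zeta\in H$. For instance, a pair
with $\psi\leq C\omega$ is regular.

\bigskip
{\bf 1.3 Main result of the paper.}

Let $(A_i,B_i)$ be pairs of faces on $H_i$, $1\leq i\leq d$. On the free
product of the spaces $(H_i,\Omega)$, let the $A_i$'s act from the left and
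the $B_i$'s from the right. Denote by $\cA$ and $\cB$ the $*$-algebras which
they generate, and restrict everything to the cyclic subspace $\cH$ of
$\Omega$. The weak closures $A,B$ of $\cA,\cB$ form a pair of faces, the
{\em bi-free product} of the given pairs. We study $\cM:=A\vee B$.

We say that the action on a subspace reducing $\cM$ is {\em tempered} if the
faces commute there and
$\|\sum a_jb_j\|\leq\|\sum a_j\otimes b_j\|_{\min}$ for $a_j\in\cA$,
$b_j\in\cB$. We say that it is {\em split} if, moreover, it extends to a
normal representation of $A\vt B$.

\begin{thmA}
Let $d\geq2$, suppose the weights $w_i$ of the pairs $(A_i,B_i)$ are non-zero,
and put $w=w_1+\cdots+w_d$.

$1^o$ If $w<1$, then the action on $\cH$ is split. The same holds if $w=1$ and
at least one pair is regular or non-stationary.

$2^o$ If $w>1$, then $\cM=B(\cK)\oplus\cM_0$ for a non-zero subspace
$\cK\subseteq\cH$. The action is not tempered on $\cK$, and is tempered on
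$\cH\ominus\cK$.

$3^o$ Let $w>1$, and suppose some pair has maximal correlation less than $1$.
Then the action on $\cH\ominus\cK$ is split. If in addition all the pairs are
regular, then $\cM\cong B(\cK)\oplus(A\vt B)$.

$4^o$ Let $w>1$, and suppose that for some $i$ the algebra $A_i$ is diffuse
and $\Omega$ is cyclic for $B_i$. Then $\cM=B(\cH)$.
\end{thmA}

The double-ended queue explains where the threshold comes from. Apply a long
product of correlated left and right letters to a fixed vector. If the two
ends of the queue stay in step, then each left letter is contracted with its
own right partner. This closes a loop and produces a trace, which can be as
large as a Hilbert--Schmidt norm. If the ends are out of step, then letters
travel through the queue, no loop closes, and only operator norms appear.
For $w>1$ the first kind of scenario dominates, and it contributes an
operator of rank one.

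\bigskip
{\bf 1.4 Free products of inclusions.}

An inclusion $N\subseteq M$ with a common cyclic and separating vector gives
a pair of faces $(N,M')$, and $(N\vee M')'=N'\cap M$. In this setting
Theorem A covers every value of $w$.

\begin{thmB}
Let $d\geq2$. For $1\leq i\leq d$, let $N_i\subseteq M_i$ be von Neumann
algebras on a separable space $H_i\neq\bC\Omega$, with $\Omega$ cyclic and
separating for both. Suppose $N_1$ is diffuse. Let $N\subseteq M$ be the free
product inclusion, and put
\[
Z_i=\bigl\|\Delta_{M_i}^{1/4}\Delta_{N_i}^{-1/4}\bigr\|_{HS}^2\in(1,\infty].
\]

$1^o$ If $\sum_i(1-1/Z_i)>1$, then $N'\cap M=\bC$.

$2^o$ If $\sum_i(1-1/Z_i)\leq1$, then the action of $(N,M')$ is split. If
also $N_1$ and $M_1$ are of type III, then there is a type I factor between
$N$ and $M$, and $N'\cap M\cong N'\vt M$.
\end{thmB}

Longo, Tanimoto and Ueda \cite{LTU} considered free products of finitely many
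Borchers triples as candidates for two-dimensional quantum field theories
with non-trivial scattering. They left open whether these have any local
observables. The first part of the next corollary answers this question.
The terminology is recalled in Section 6.

\begin{corC}
$1^o$ The free product of $d\geq2$ Borchers triples with diffuse (for
instance, type III) algebras has only trivial double cone algebras.

$2^o$ Consider the free product of $d\geq2$ copies of a non-trivial M\"obius
covariant net on a separable space, with conformal Hamiltonian $L_0$. The
inclusion associated with two intervals at inner distance $\delta$ has an
intermediate type I factor if $\mathrm{Tr}\,e^{-2\delta L_0}\leq d/(d-1)$.
Otherwise it has trivial relative commutant.
\end{corC}

\medskip
{\bf 1.5 Earlier work, and a question.}

The prototype of Theorem A is in harmonic analysis on $\mathbb F_d$.
Haagerup's function $g\mapsto r^{|g|}$ is tempered precisely when
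$(2d-1)r^2\leq1$ \cite{Ha}, and beyond this value one meets the complementary
series \cite{FP,Sz}. We borrow from that theory the idea of obtaining a
rank-one operator as a limit of averages of long words. In the special case
$B_i=A_i'$, the algebra $\cM'$ is the centre of a free product, which is
known from the work of Dykema \cite{Dy} and Ueda \cite{Ue}.

For inclusions, non-split examples on the full Fock space were found by
D'Antoni, Longo and R\u adulescu \cite{DLR}. Buchholz, D'Antoni and Longo
\cite{BDL} derived the split property from the assumption that
$\Delta_M^{1/4}\Delta_N^{-1/4}$ is of trace class. This was applied in
\cite{LTU} to free products of conformal nets at large distances, and the
same paper obtained trivial relative commutants by taking infinitely many
identical copies. On twisted Fock spaces, including the full one, Correa da
Silva and Lechner \cite{CL} obtained trivial relative commutants for
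half-sided modular inclusions, and large ones under a trace class condition.
Our case $w<1$ is a short Hilbert--Schmidt version of these trace class
arguments. The main new results are the converse and the treatment of $w=1$.

Some extra hypothesis is needed at $w=1$. Take $d=2$, let $A_i=B_i$ be the
diagonal algebra on $\bC^2$, and let $\Omega=(1,1)/\sqrt2$. Then $w_i=1/2$,
and $\cM'$ is the diffuse centre of $L(\mathbb Z_2*\mathbb Z_2)$. Here the
action is not split, and $\cM$ has no minimal projection. We do not classify
all such borderline examples. We also leave open the following.

\begin{question}
For $w>1$, is the action on $\cH\ominus\cK$ split even when the hypotheses of
$3^o$ and $4^o$ both fail?
\end{question}

\medskip
{\bf 1.6 Organization of the paper.}

Section 2 collects background. Section 3 shows that weights add, and treats
$w\leq1$. Section 4 constructs $\cK$. Section 5 studies its complement and
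completes the proof of Theorem A. Section 6 proves (\ref{fockanswer}),
Theorem B and Corollary C.

\section{Background on free products and on words}

Until the proof of Theorem A at the end of Section 5 we take $d=2$, and we
write $\gamma_1,\gamma_2>0$ for the numbers from Section 1.2. Note that
$w_1+w_2$ is less than, equal to, or greater than $1$ exactly when
$\gamma_1\gamma_2$ is. Inner products are linear in the first variable.

\begin{notation}
{\em [The free product space.]}
Let $v\mapsto v^\circ$ be the projection of $H_i$ onto
$H_i^\circ=H_i\ominus\bC\Omega$. The free product space $\cF$ is the direct
sum of $\bC\Omega$ and of the alternating tensor products of $H_1^\circ$ and
$H_2^\circ$. A tensor factor from $H_i^\circ$ has {\em type} $i$. Let $\cE_i$
be the sum of those tensor products whose first and last factors are both of
type different from $i$. By deleting factors equal to $\Omega$ we identify
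\begin{equation}\label{dec}
\cF=H_i\oplus(H_i\otimes\cE_i\otimes H_i).
\end{equation}
Then $a\in A_i$ acts as $a\oplus(a\otimes1\otimes1)$, and $b\in B_i$ acts as
$b\oplus(1\otimes1\otimes b)$. For $i\neq j$, the algebras $A_i$ and $B_j$
commute.

We use the following standard facts \cite{VDN,Ba}. The vector $\Omega$ is
separating for $A$, and $(A,\varphi)$ is the von Neumann free product of the
$(A_i,\varphi)$. The group $\sigma^A_t$ restricts to $\sigma^{A_i}_t$ on
$A_i$. The same holds for $B$.
\end{notation}

\begin{notation}
{\em [Words and their norms.]}
A {\em word} in $\cA$ is a product $a=a_m\cdots a_1$ of letters
$a_j\in A_{i_j}^\circ$ with alternating types $i_j$. Its length is $|a|=m$,
its {\em inner} letter is $a_1$, and its {\em outer} letter is $a_m$. We allow
the empty word $1$. Words $b=b_n\cdots b_1$ in $\cB$ are defined likewise. Thus
\[
a\Omega=a_m\Omega\otimes\cdots\otimes a_1\Omega,\qquad
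b\Omega=b_1\Omega\otimes\cdots\otimes b_n\Omega .
\]
The {\em double words} $a\otimes b$ span $\cA\odot\cB$.

Let $\cC=L^2(A)\otimes L^2(B)$, with modular operator
$\Delta=\Delta_A\otimes\Delta_B$ and modular conjugation $J$. For
$x\in\cA\odot\cB$ put $\|x\|_2=\|\hat x\|$ and
$\sn x=\|\Delta^{1/4}\hat x\|$. For both norms, double words with different
sequences of types are orthogonal. For fixed sequences of types, each norm is
the Hilbert tensor norm over the letters.
\end{notation}

\begin{remark}\label{basic}
$1^o$ On $L^2(A)$, a letter $a\in A_i^\circ$ is the sum of three operators.
One creates a first factor $\hat a$, one annihilates a first factor against
$\widehat{a^*}$, and a neutral one modifies a first factor of type $i$. After
a creation or a neutral step, a letter of the other type can only create.
Hence a word of length $m$ is a sum of $2m+1$ terms. Each term performs some
annihilations, then at most one neutral step, then only creations (compare
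\cite{RX}).

$2^o$ Consider a cyclic $*$-representation of $\cA\odot\cB$ whose vector
functional extends to a normal functional on $A\vt B$. The extension is
positive, by Kaplansky's density theorem. By uniqueness of the GNS
construction, the representation extends normally to $A\vt B$.
\end{remark}

\begin{defrem}
{\em [Contractions.]}
A double word $a\otimes b$ is {\em matched} if both words are non-empty and
their inner letters have the same type. Suppose that both pairs commute. For a
matched double word, write $a=a'a_1$, $b=b'b_1$, and put
\[
\Gamma(a\otimes b)=\varphi(a_1b_1)\,a'\otimes b',\qquad
W(a\otimes b)=a'\Omega\otimes(a_1b_1\Omega)^\circ\otimes b'\Omega.
\]
For an unmatched one, put $\Gamma(a\otimes b)=0$ and
$W(a\otimes b)=a\Omega\otimes b\Omega$. Extend $\Gamma$ and $W$ linearly.
In the matched case $ab\Omega=a'b'(a_1b_1\Omega)$, so in both cases
$x\Omega=W(x)+(\Gamma x)\Omega$. Therefore
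\begin{equation}\label{wick}
x\Omega=\sum_{t\geq0}W(\Gamma^tx),\qquad x\in\cA\odot\cB.
\end{equation}
In particular, for words $a,b$,
\begin{equation}\label{moment}
\omega(a\otimes b)=
\begin{cases}
\prod_j\varphi(a_jb_j),&\text{if $a,b$ have the same sequence of types},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{defrem}

We will need the following standard interpolation bound.

\begin{lemma}\label{kms}
In a commuting pair of faces, $|\varphi(ab)|\leq\sn a\sn b$.
\end{lemma}

\begin{proof}
By Gaussian smoothing we may assume that $a,b$ are entire for the modular
groups. The function $F(z)=\varphi(\sigma^A_z(a)\sigma^B_{-z}(b))$ is bounded
for $|\mathrm{Im}\,z|\leq1/4$. For $\mathrm{Im}\,z=-1/4$, commutation gives
\[
|F(z)|\leq\|\sigma^A_z(a)\Omega\|\,\|\sigma^B_{-z}(b)^*\Omega\|=\sn a\sn b.
\]
The same bound holds for $\mathrm{Im}\,z=1/4$, with the roles of $a$ and $b$
exchanged. The three lines theorem gives it at $z=0$.
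\end{proof}

\section{Addition of weights, and the split case}

\begin{proposition}\label{add}
We have $w(A,B)=\min(1,w_1+w_2)$. If $\gamma_1\gamma_2<1$, then the action on
$\cH$ is split.
\end{proposition}

\begin{proof}
If one pair does not commute, then neither does $(A,B)$, and both sides of the
formula equal $1$. Otherwise, the form $\varphi(ab)$ on $A\times B$ is
continuous for $\sn\cdot$, by Lemma \ref{kms}. By (\ref{moment}), it is the
direct sum of the alternating tensor products of the forms on
$A_i^\circ\times B_i^\circ$, including the empty product. Thus the number
$\gamma$ of the pair $(A,B)$ satisfies
\[
1+\gamma=(1+\gamma_1)(1+\gamma_2)\sum_{n\geq0}(\gamma_1\gamma_2)^n.
\]
This equals $1/(1-w_1-w_2)$ if $\gamma_1\gamma_2<1$, and is infinite
otherwise. In the first case $\omega(x)=\ip{\Delta^{1/4}\hat x}{\eta}$ for
some $\eta\in\cC$. This functional is normal on $A\vt B$, so Remark
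\ref{basic}.2 applies.
\end{proof}

\begin{lemma}\label{regular}
If both pairs are regular, then $(A,B)$ is regular.
\end{lemma}

\begin{proof}
Let $\zeta_i\in H_i$ be the vector given by regularity, and put
$u_i=\zeta_i-\Omega$. Then
\begin{equation}\label{u}
u_i\perp A_i\Omega+B_i\Omega,\qquad
\ip{ab\Omega}{u_i}=-\varphi(ab)\quad\text{for }a\in A_i^\circ,\ b\in B_i^\circ.
\end{equation}
Let $x\neq1\otimes1$ be a double word. In (\ref{wick}), a term can fail to be
orthogonal to $u_1+u_2$ only if both words of $\Gamma^tx$ have length one.
With (\ref{u}) and (\ref{moment}) this gives
$\ip{x\Omega}{u_1+u_2}=-\omega(x)$. Hence $\zeta=\Omega+u_1+u_2$ satisfies
$\ip{x\Omega}{\zeta}=\psi(x)$ on $\cA\odot\cB$. The identity extends to
$A\odot B$ by separate normality.
\end{proof}

\begin{notation}
{\em [The critical case.]}
For the rest of this section, let $\gamma_1\gamma_2=1$. Both pairs then
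commute. There are vectors
$\eta_i\in\cC_i:=L^2(A_i)^\circ\otimes L^2(B_i)^\circ$ such that
\[
\omega(x)=\ip{\Delta^{1/4}\hat x}{\eta_i}\ \text{ for }x\in A_i^\circ\odot B_i^\circ,
\qquad\|\eta_i\|^2=\gamma_i.
\]
Since $\omega$ is hermitian and $\Delta^{1/4}\widehat{x^*}=J\Delta^{1/4}\hat x$,
we have $J\eta_i=\eta_i$. The $i$-th pair is stationary precisely when
$\Delta^{it}\eta_i=\eta_i$ for all $t$.

Double words whose two words have the same types $i_p,\ldots,i_1$ span a dense
subspace of a copy of $\cC_{i_p}\otimes\cdots\otimes\cC_{i_1}$ in $\cC$.
We put $\eta^i_p=\eta_{i_p}\otimes\cdots\otimes\eta_{i_1}$, where the types
alternate and $i_1=i$, and we put $\eta_0^i=\hat1$. These vectors are
uniformly bounded.
\end{notation}

The next proof uses the classical Wiener--Hopf device of cutting a random walk
at its maximum.

\begin{proposition}\label{critone}
If $\gamma_1\gamma_2=1$ and one pair is not stationary, then the action on
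$\cH$ is split.
\end{proposition}

\begin{proof}
On $\cC_{i_p}\otimes\cdots\otimes\cC_{i_1}$, let $X_q$ be the sum of the
operators $\log\Delta$ of the $q$ innermost factors, with $X_0=0$. Put
\[
\Phi^i=\sum_{p\geq0}e^{X_p/4}\,1_{\{X_1,\ldots,X_p<0\}}\,\eta^i_p,\qquad
\Psi^i=\sum_{p\geq0}e^{X_p/4}\,1_{\{X_1,\ldots,X_p\leq0\}}\,\eta^i_p.
\]

We first check that these orthogonal series converge. In the state given by
$\eta^i_p/\|\eta^i_p\|$, the $X_q$ form a walk with independent steps of two
alternating laws. The laws are symmetric because $J\eta_i=\eta_i$, and at least
one of them is not concentrated at $0$. It suffices to show that
\begin{equation}\label{walk}
\sum_p\mathbb E\bigl[e^{X_p/2};\,X_1,\ldots,X_p\leq0\bigr]<\infty.
\end{equation}
The walk $Y_q=X_{2q}$ has i.i.d.\ steps, and $\mathbb P(Y_1<0)>0$. By time
reversal, the measure
$\nu(S)=\sum_q\mathbb P(Y_1,\ldots,Y_q\leq0,\ Y_q\in S)$ is the renewal
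measure of its weak descending ladder heights \cite[Section XII.2]{Fe}.
Hence $\nu$ is uniformly bounded on intervals of length one. It follows that
$\int_{y+z\leq0}e^{(y+z)/2}\,d\nu(y)$ is bounded uniformly in $z\in\bR$.
Taking $z=0$ bounds the terms of (\ref{walk}) with $p$ even. Integrating $z$
against the law of the last step bounds those with $p$ odd.

We claim that, for the standard action of $x\in\cA\odot\cB$ on $\cC$,
\begin{equation}\label{wh}
\omega(x)=\ip{x\Phi^1}{\Psi^2}+\ip{x\Phi^2}{\Psi^1}-\psi(x).
\end{equation}
This is clear for $x=1$. Let $x$ be another double word, and consider
$\ip{x\Phi^i_p}{\Psi^j_{p'}}$ with $i\neq j$, where subscripts denote terms of
the series. Expand both words of $x$ as in Remark \ref{basic}.1. Since the
inner types $i,j$ differ, every factor of $\Phi^i_p$ must be annihilated.
So the inner product vanishes unless $x=x_n\cdots x_1$, with $n=p+p'$ and
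$x_q\in A_{i_q}^\circ\odot B_{i_q}^\circ$. In that case it equals
\begin{equation}\label{cut}
\bigl\langle\Phi^i_p,\widehat{x_1^*}\otimes\cdots\otimes\widehat{x_p^*}\bigr\rangle\,
\bigl\langle\hat x_n\otimes\cdots\otimes\hat x_{p+1},\Psi^j_{n-p}\bigr\rangle .
\end{equation}
For each $0\leq p\leq n$, exactly one choice of $(i,j)$ fits the types of $x$.

Let $E$ be the spectral measure of $\log\Delta$, and put
$\mu_q(S)=\ip{E(S)\Delta^{1/4}\hat x_q}{\eta_{i_q}}$. Applying $J$ gives
$\ip{E(S)\eta_{i_q}}{\Delta^{1/4}\widehat{x_q^*}}=\mu_q(-S)$. Hence
(\ref{cut}) is the $\mu_1\times\cdots\times\mu_n$-measure of the set of
$(e_1,\ldots,e_n)$ whose partial sums $0,e_1,e_1+e_2,\ldots$ reach their
maximum for the first time at time $p$. Summing over $p$ gives
$\prod_q\mu_q(\bR)=\omega(x)$. This proves (\ref{wh}), and so $\omega$ is
normal.
\end{proof}

\begin{proposition}\label{crittwo}
If $\gamma_1\gamma_2=1$ and the first pair is regular, then the action on
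$\cH$ is split.
\end{proposition}

\begin{proof}
By Proposition \ref{critone} we may assume that both pairs are stationary.
Then $\omega(x)=\ip{\hat x}{\eta_i}$ on $A_i^\circ\odot B_i^\circ$. Take $u_1$
as in (\ref{u}). For $p\geq1$, let $v_p\in\cF$ be the image of $\eta^2_p$
under the map $\hat a\otimes\hat b\mapsto a\Omega\otimes u_1\otimes b\Omega$.
The $v_p$ are bounded and mutually orthogonal, so they tend weakly to $0$.

Let $x$ be a double word. By (\ref{u}), the vector $W(\Gamma^tx)$ is
orthogonal to $v_p$ unless both words of $\Gamma^tx$ have length $p+1$ and
inner type $1$. Thus $\ip{x\Omega}{v_p}=-\omega(x)$ if the two words of $x$
have the same length, greater than $p$, and have the same outer type as
$\eta^2_p$. Otherwise $\ip{x\Omega}{v_p}=0$. The outer types of $\eta^2_p$ and
$\eta^2_{p+1}$ differ. Consequently
$\ip{x\Omega}{\Omega+v_p+v_{p+1}}$ is the inner product of $\hat x$ with a
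finite sum of vectors $\eta^i_q$.

Consider the vectors $\zeta\in\cH$ for which $x\mapsto\ip{x\Omega}{\zeta}$ is
$\|\cdot\|_2$-bounded. They form a subspace invariant under $\cA\odot\cB$.
By the above, its closure contains $\Omega$, so it is dense. Hence the map
$\hat x\mapsto x\Omega$ is closable. Its closure intertwines the actions of
$\cA\odot\cB$ and has dense range. Polar decomposition now realizes $\cH$ as
a subrepresentation of $\cC$.
\end{proof}

\section{A projection of rank one}

In this section $\gamma_1\gamma_2>1$. In the first three lemmas we also assume
that both pairs commute. We start by constructing an element on which $\omega$
takes the value $1$, although it is small in several norms at once.

\begin{lemma}\label{test}
There exist an even integer $L$ and a finite sum
$Q=\sum_\nu c_\nu\,k^\nu_L\cdots k^\nu_1$, where $c_\nu>0$ and $k_j^\nu$
belongs to $A_1^\circ\odot B_1^\circ$ for odd $j$ and to
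$A_2^\circ\odot B_2^\circ$ for even $j$, such that:

{\rm(a)} $\omega(Q)=1$;

{\rm(b)} $\sum_\nu c_\nu\prod_j\sn{k_j^\nu}\leq1/2$;

{\rm(c)} $\|(\Delta_A^p\otimes\Delta_B^q)\hat Q\|\leq1/2$ for
$p,q\in\{0,1/2\}$.
\end{lemma}

\begin{proof}
Choose $k_i\in A_i^\circ\odot B_i^\circ$ with $\omega(k_i)=1$ and
$\rho:=\sn{k_1}\sn{k_2}<1$. Replacing $k_i$ by its real part, we may take it
self-adjoint. Put $\alpha_{s,t}=\sigma_s^A\otimes\sigma_t^B$ and
\[
f(s,t)=\omega(\alpha_{s,t}(k_1))\,\omega(\alpha_{s,t}(k_2)).
\]
This function is real, bounded and continuous, with $f(0,0)=1$. Let $\mu$ be
the standard Gaussian measure on $\bR^2$. For even $n$, put $x_n=(k_2k_1)^n$.
By (\ref{moment}),
\[
I_n:=\int\omega(\alpha_{s,t}(x_n))\,d\mu=\int f^n\,d\mu.
\]
Since $f^n\geq0$, we have $\liminf I_n^{1/n}\geq1$. Fix an even $n$ with
$4\rho^n<I_n$.

For $p\in\{0,1/2\}$, the function $g_p(u)=u^{p-1/4}e^{-(\log u)^2/2}$ is bounded
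by $e^{1/32}$. Therefore
\[
\Bigl\|\int(\Delta_A^p\otimes\Delta_B^q)\,\widehat{\alpha_{s,t}(x_n)}\,d\mu\Bigr\|
=\bigl\|(g_p(\Delta_A)\otimes g_q(\Delta_B))\,\Delta^{1/4}\hat x_n\bigr\|<2\rho^n.
\]
All the integrands are bounded and continuous. So we may replace $\mu$ by a
finitely supported probability measure for which these four inequalities, and
the inequality $4\rho^n<I_n$, still hold. For the new $\mu$ and $I_n$, take
$Q=I_n^{-1}\int\alpha_{s,t}(x_n)\,d\mu$ and $L=2n$. Properties (a) and (c)
follow. The sum in (b) equals $\rho^n/I_n$, since $\alpha_{s,t}$ preserves
$\sn\cdot$.
\end{proof}

The element $Q^*$ has the same three properties, with the two types exchanged.

\begin{lemma}\label{deque}
The vectors $Q^N\Omega$ converge to a vector $\xi=\Omega+\theta_1$, where
$\theta_1\in\cE_1$ has components decaying exponentially in the tensor length.
For every $x\in\cA\odot\cB$, the vectors $Q^Nx\Omega$ converge to a multiple
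of $\xi$.
\end{lemma}

\begin{proof}
Let $\cY$ be the span of the double words in which both words are non-empty
and have outer type $2$. For $y\in\cY$, the product $Q^Ny$ is obtained by
concatenating words, and $W(Q^Ny)$ is obtained by placing $W(y)$ between the
left and right halves of $Q^N$. By (c),
\begin{equation}\label{outer}
\Gamma(Q^Ny)=Q^N\Gamma y,\qquad \|W(Q^Ny)\|\leq2^{-N}\|W(y)\|,\qquad y\in\cY.
\end{equation}
We claim that for every double word $y=a\otimes b$ in $\cY$,
\begin{equation}\label{claim}
Q^Ny\Omega-\omega(y)\,Q^N\Omega\to0.
\end{equation}

{\em Case 1: $|a|=|b|=m$.} Here $\Gamma^ty\in\cY$ for $t<m$, and
$\Gamma^my=\omega(y)1$. By (\ref{wick}) and (\ref{outer}), the difference in
(\ref{claim}) equals $\sum_{t<m}W(Q^N\Gamma^ty)$, which has norm $O(2^{-N})$.

By linearity this applies to $y=Q$. Thus $Q^{N+1}\Omega-Q^N\Omega$ has norm
$O(2^{-N})$, lies in $\cE_1$, and involves only lengths between $2NL$ and
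$2(N+1)L$. This proves the first assertion of the lemma.

{\em Case 2: $s:=|a|-|b|\neq0$.} Now $\omega(y)=0$. We first show that
\begin{equation}\label{noloop}
\sn{\Gamma^t(Q^qy)}\leq2^{-q}\sn y\qquad\text{for all }t,q\geq0.
\end{equation}
Expand $Q^q$, and consider one product $k_{qL}\cdots k_1y$. Regard each $k_j$
as a tensor with a left and a right leg, and each letter of $y$ as a tensor
with one leg. Counting from the inside, the left leg of $k_j$ is in position
$|a|+j$ and its right leg is in position $|b|+j$. The map $\Gamma^t$ contracts
the left leg with the right leg in each of the first $t$ positions. It does so
through bilinear forms of norm at most $1$, by Lemma \ref{kms}.

The left leg of $k_j$ can be joined only to the right leg of $k_{j+s}$, or to
a letter of $y$. Since $s\neq0$, the graph of contractions has no cycle. If we
perform the contractions one at a time, each of them therefore joins two
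different tensors. Such a contraction has Hilbert norm at most the product of
their norms, by the inequality
$\|XTY\|_{HS}\leq\|X\|_{HS}\|T\|\|Y\|_{HS}$. So the result has norm at most
$\sn y\prod_j\sn{k_j}$, and (b) gives (\ref{noloop}).

Given $N$ and $t$, take $q=\min(N,\lceil t/L\rceil)$ and
$y_t=\Gamma^t(Q^qy)$. Either $q=N$ or $y_t\in\cY$, and in both cases
$\Gamma^t(Q^Ny)=Q^{N-q}y_t$. The words in $y_t$ have length at most
$L+|a|+|b|$, and their letters come from a fixed finite set. Hence all the
$y_t$ lie in one finite-dimensional space, on which
$\|W(\cdot)\|\leq C\sn\cdot$. By (\ref{outer}) and (\ref{noloop}),
\[
\|W(\Gamma^t(Q^Ny))\|\leq2^{-(N-q)}\,C\,2^{-q}\sn y=C\,2^{-N}\sn y.
\]
Only $O(N)$ values of $t$ contribute to (\ref{wick}), so (\ref{claim}) follows.

Finally, let $x$ be arbitrary. When a long word is multiplied on the right by
a word of length $m$ and the product is expanded into words, only its $m$
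innermost letters are affected. Thus $Q^rx\in\cY$ for large $r$, and
(\ref{claim}) gives the last assertion.
\end{proof}

\begin{lemma}\label{minnorm}
We have $\|Q^N\|_{\min}=O(N^22^{-N})$.
\end{lemma}

\begin{proof}
Apply Remark \ref{basic}.1 on both $L^2(A)$ and $L^2(B)$. This writes $Q^N$
as a sum of $(2NL+1)^2$ terms. Each term is a product of $N$ operators from a
fixed finite list, one for each copy of $Q$. In all but at most two copies,
the left letters all create or all annihilate, and so do the right letters.

Creation operators by orthonormal tensors with a given sequence of types are
partial isometries with orthogonal ranges. Hence the operator given by such a
copy of $Q$ has norm at most the Hilbert norm of its coefficient tensor. Since
$\|\widehat{a^*}\|=\|\Delta_A^{1/2}\hat a\|$, this is one of the four norms in
(c). So each term has norm $O(2^{-N})$.
\end{proof}

We now drop the assumption that the faces commute.

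\begin{proposition}\label{K}
If $\gamma_1\gamma_2>1$, then $\cM=B(\cK)\oplus\cM_0$ for a subspace $\cK$
with the following properties.

$1^o$ The action on $\cK$ is not tempered, and the faces commute on
$\cH\ominus\cK$.

$2^o$ For $i=1,2$, the space $\cK$ contains a vector $\Omega+\theta_i$, where
$\theta_i\in\cE_i$ has components decaying exponentially in the tensor length.
\end{proposition}

\begin{proof}
Suppose $\cM$ contains the projection onto a line $\bC\xi$, and put
$\cK=\overline{\cM\xi}$. Then $\cM$ contains all rank-one operators on $\cK$,
so $B(\cK)$ is a direct summand of $\cM$. We will find such a vector $\xi$.

{\em Case 1: both pairs commute.} Lemma \ref{deque}, applied to $Q$ and to
$Q^*$, gives vectors $\xi=\Omega+\theta_1$ and $\xi'=\Omega+\theta_2$. For
$v\in(\cA\odot\cB)\Omega$, the limit of $Q^{*N}v$ is a multiple of $\xi'$.
Pairing with $\Omega$ shows that it is $\ip{v}{\xi}\xi'$. For $T\in\cM'$ we
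therefore get
\[
\ip{T\xi}{v}=\lim_N\ip{TQ^N\Omega}{v}=\lim_N\ip{T\Omega}{Q^{*N}v}
=\ip{T\Omega}{\xi'}\,\ip{\xi}{v}.
\]
So $\cM'$ preserves $\bC\xi$, and the projection onto $\bC\xi$ lies in $\cM$.
The same is true for $\xi'$. Since $\ip{\xi}{\xi'}=1$, the vector $\xi'$ lies
in $\cK=\overline{\cM\xi}$. Finally, $Q\xi=\xi$, so Lemma \ref{minnorm} shows
that the action on $\cK$ is not tempered.

{\em Case 2: one pair, say the first, does not commute.} In the $*$-algebra
generated by $A_i$ and $B_i$, consider the ideal generated by the commutators
$[a,b]$, $a\in A_i$, $b\in B_i$. Let $e_i\in\cM$ be its support projection.
By (\ref{dec}), the range of $e_i$ lies in $H_i$. Also $e_i$ commutes with
$A_i$ and $B_i$, so $e_i\Omega$ is cyclic for their action on this range. In
particular $e_1\Omega\neq0$. Put
\[
\xi=e_1\Omega/\|e_1\Omega\|^2=\Omega+\theta_2,\qquad
\theta_2\in H_1^\circ\subseteq\cE_2.
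\]
Let $P$ be the projection onto $\bC\Omega$.

If $e_2\neq0$, then $e_2e_1=e_2Pe_1$ has rank one. Hence $\cM$ contains the
projection onto $\bC\xi$, and $\cM\xi$ contains
$e_2\Omega/\|e_2\Omega\|^2=:\Omega+\theta_1$.

If $e_2=0$, then since $\gamma_2>0$ there are $a\in A_2^\circ$ and
$b\in B_2^\circ$ with $\varphi(ab)=1$. We have $e_1abe_1=e_1Pe_1$, so again
$\cM$ contains the projection onto $\bC\xi$. Moreover,
\[
ab\xi=\Omega+(ab\Omega)^\circ+a\Omega\otimes\theta_2\otimes b\Omega=:\Omega+\theta_1.
\]

In both situations $\cK=\overline{\cM\xi}$ contains the ranges of $e_1$ and
$e_2$. So the faces commute on $\cH\ominus\cK$ and do not commute on $\cK$.
\end{proof}

\section{The complement of $\cK$, and proof of the main result}

We keep the assumption $\gamma_1\gamma_2>1$ and the notations of Proposition
\ref{K}.

\begin{defrem}
{\em [Removing the contractions.]}
Let $z$ be the projection of $\cF$ onto $\cH\ominus\cK$. Let $\pi$ be the
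representation of $\cA\odot\cB$ on that space; it has the cyclic vector
$\Omega_0=z\Omega$. Define a linear map $V$ on double words by
\[
V(a\otimes b)=
\begin{cases}
-\,a\Omega\otimes\theta_i\otimes b\Omega,&\text{if $a\otimes b$ is matched, with inner type $i$},\\
a\Omega\otimes b\Omega,&\text{if $a\otimes b$ is unmatched}.
\end{cases}
\]
In the first case $ab\Omega-V(a\otimes b)=ab(\Omega+\theta_i)\in\cK$. In the
second case $ab\Omega=V(a\otimes b)$. Thus
\begin{equation}\label{V}
\pi(x)\Omega_0=zV(x),\qquad x\in\cA\odot\cB.
\end{equation}
\end{defrem}

\begin{proposition}\label{comp}
$1^o$ The representation $\pi$ is tempered.

$2^o$ If the first pair has maximal correlation $\beta<1$, then $\pi$ extends
normally to $A\vt B$. If in addition both pairs are regular, the extension is
injective.

$3^o$ If $A_1$ is diffuse and $\Omega$ is cyclic for $B_1$, then $\cK=\cH$.
\end{proposition}

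\begin{proof}
$1^o$ We use a spectral radius argument, as in \cite{CHH}. Suppose the words
in $x$ have length at most $N$. Then $x$ has at most $(2N+1)^2$ orthogonal
components with fixed sequences of types. On each of them $V$ has norm at most
$C=\max(1,\|\theta_1\|,\|\theta_2\|)$. By (\ref{V}),
\[
\|\pi(x)\Omega_0\|\leq C(2N+1)\|x\|_2\leq C(2N+1)\|x\|_{\min}.
\]
For fixed $x,y$ it follows that
$\|\pi(x^*x)^n\pi(y)\Omega_0\|=O(n\|x\|_{\min}^{2n})$. So the spectral measure
of $\pi(x^*x)$ at $\pi(y)\Omega_0$ is supported in $[0,\|x\|_{\min}^2]$.
These vectors are dense, hence $\|\pi(x)\|\leq\|x\|_{\min}$.

$2^o$ Write $V=\sum_{q\geq0}V_q$. Here $V_0$ is the part on unmatched double
words, and $V_q$, for $q\geq1$, uses the components of length $q$ of the
$\theta_i$. Let $x_{m,n}$ be the part of $x$ with word lengths $(m,n)$. Then
$V_qx_{m,n}$ has tensor length $m+q+n$ and norm at most $c_q\|x_{m,n}\|_2$,
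where $c_q$ decays exponentially.

Suppose $m+n=m'+n'$ and $m'\geq m+q$. In positions $m+q+1,\ldots,m'$, the
factors of $V_qx_{m,n}$ come from the right faces and those of $V_qx_{m',n'}$
come from the left faces. Every second such factor has type $1$. Hence
\[
|\ip{V_qx_{m,n}}{V_qx_{m',n'}}|\leq
c_q^2\,\beta^{\lfloor(m'-m-q)/2\rfloor}\|x_{m,n}\|_2\|x_{m',n'}\|_2.
\]
Schur's test gives $\|V_qx\|^2\leq c_q^2\,(2q+4/(1-\beta))\|x\|_2^2$. Summing
over $q$, we find that $V$ is $\|\cdot\|_2$-bounded. By (\ref{V}), the
functional $\ip{\pi(\cdot)\Omega_0}{\Omega_0}$ is normal, and Remark
\ref{basic}.2 applies.

If both pairs are regular, Lemma \ref{regular} gives $\zeta\in\cH$ with
$\psi(x)=\ip{x\Omega}{\zeta}$. With $Q$ and $\xi$ as in Lemma \ref{deque}, we
have $\ip{x\xi}{\zeta}=\lim_N\psi(xQ^N)=0$, so $\zeta\perp\cK$. Thus
$\psi=\ip{\pi(\cdot)\Omega_0}{\zeta}$, and this extends to $A\vt B$. Since
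$\psi$ is faithful, the extension of $\pi$ is injective.

$3^o$ Choose projections $p_1,\ldots,p_n\in A_1$ with sum $1$ and
$\varphi(p_j)\leq\varepsilon$. For any $b_j\in B_1$, by (\ref{dec}), the space
$\cK$ contains
\[
\sum_jp_jb_j(\Omega+\theta_1)=\sum_jp_jb_j\Omega+\sum_jp_j\Omega\otimes\theta_1\otimes b_j\Omega.
\]
Let $b_j\Omega\to p_j\Omega$. The first sum tends to $\Omega$. The squared norm
of the second tends to
$\|\theta_1\|^2\sum_j\varphi(p_j)^2\leq\varepsilon\|\theta_1\|^2$. As
$\varepsilon$ is arbitrary, $\Omega\in\cK$, and so $\cK=\cH$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Number the pair singled out by the hypothesis, if there is one, as the first.
Replace the other $d-1$ pairs by their bi-free product. By associativity of
the free product of Hilbert spaces, this does not change $(A,B)$. By
Proposition \ref{add} and Lemma \ref{regular}, the new second pair has weight
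$\min(1,w_2+\cdots+w_d)$, and is regular if the given pairs are. Since
$w_1>0$, the sum of the two weights compares to $1$ in the same way as $w$.

Part $1^o$ now follows from Propositions \ref{add}, \ref{critone} and
\ref{crittwo}. Part $2^o$ follows from Propositions \ref{K} and \ref{comp}.1.
Grouping does enlarge $\cA$ and $\cB$. But the original algebras are invariant
under the modular groups and dense for $\sn\cdot$, so the element $Q$ of Lemma
\ref{test} can be built from them. Hence the action on $\cK$ is not tempered
in the original sense.

The properties in $2^o$ determine $\cK$, so this space does not depend on the
numbering. Parts $3^o$ and $4^o$ therefore follow from Proposition \ref{comp}.
\end{proof}

\section{Back to the full Fock space, and to inclusions}

\begin{example}
The operators (\ref{fock}) realize the bi-free product of the pairs
$(W^*(s_i),W^*(t_i))$. Let $U_n$ be the orthonormal polynomials of the
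standard semicircle law. Then $\varphi(U_m(s_i)U_n(t_i))=\delta_{mn}r_i^n$.
Hence the $i$-th pair has $\gamma_i=r_i^2/(1-r_i^2)$, weight $r_i^2$, and
maximal correlation $|r_i|$. The density of $\omega$ with respect to $\psi$ is
\[
\sum_{n\geq0}r_i^nU_n(2\cos\alpha)U_n(2\cos\alpha')
=\frac{1-r_i^2}{|1-r_ie^{i(\alpha+\alpha')}|^2\,|1-r_ie^{i(\alpha-\alpha')}|^2}
\geq\frac{1-r_i^2}{16},
\]
so the pair is regular. Theorem A now gives (\ref{fockanswer}). Here we use
that $L(\mathbb F_d)\vt L(\mathbb F_d)$ is a factor, and that $\cK$ is
infinite-dimensional because $L(\mathbb F_d)$ acts on it.
\end{example}

\begin{proof}[\bf Proof of Theorem B]
The commutant of $M$ is generated by the right actions of the $M_i'$
\cite[Section 1.6]{VDN}. So $(N,M')$ is the bi-free product of the pairs
$(N_i,M_i')$, and $\cH=\cF$. Since $\Delta_{M_i'}=\Delta_{M_i}^{-1}$, we have
\[
\varphi(ab)=\bigl\langle\Delta_{M_i}^{1/4}a\Omega,\ \Delta_{M_i'}^{1/4}b^*\Omega\bigr\rangle,
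\qquad a\in N_i,\ b\in M_i'.
\]
Thus this form is represented by the contraction
$\Delta_{N_i}^{1/4}a\Omega\mapsto\Delta_{M_i}^{1/4}a\Omega$, and
$1+\gamma_i=Z_i$. Cyclicity of $\Omega$ for both faces gives $\gamma_i>0$. Hence
$w_i=1-1/Z_i>0$, and $1^o$ follows from Theorem A.$4^o$.

The first assertion of $2^o$ follows from Theorem A.$1^o$, once we check that
the first pair is not stationary. If it were, then $\omega$ would be
$\|\cdot\|_2$-bounded on $N_1\odot M_1'$, because $\gamma_1<\infty$. But the
elements $x=\sum_jp_j\otimes b_j$ from the proof of Proposition \ref{comp}.3
have $\omega(x)$ close to $1$ and $\|x\|_2$ arbitrarily small.

If $N_1$ and $M_1$ are of type III, then $N$ and $M$ are type III factors
\cite{Ue}. The normal map $N\vt M'\to N\vee M'$ is then an isomorphism of type
III factors on separable spaces, hence is spatial. So a unitary
$\cH\to\cH\otimes\cH$ carries $N$ to $N\otimes1$ and $M$ to $B(\cH)\vt M$.
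The remaining assertions follow.
\end{proof}

\begin{defrem}
{\em [Borchers triples.]}
A Borchers triple consists of a von Neumann algebra $M$ on a separable space,
a cyclic and separating unit vector $\Omega$, and a unitary group
$U(x,y)=e^{i(xP_+-yP_-)}$ fixing $\Omega$. One requires that $P_+,P_-$ be
commuting positive operators, and that $U(x,y)MU(x,y)^*\subseteq M$ for
$x,y\geq0$. The {\em double cone algebras} are the relative commutants of
these inclusions, for $x,y>0$. The free product of Borchers triples is formed
by taking the free product of the algebras, and letting the unitaries act on
each tensor factor. Borchers' theorem \cite{Bo} states that
\begin{equation}\label{borchers}
\Delta_M^{it}\,U(x,y)\,\Delta_M^{-it}=U(e^{-2\pi t}x,\,e^{2\pi t}y).
\end{equation}
\end{defrem}

\begin{proof}[\bf Proof of Corollary C]
$1^o$ Fix $x,y>0$, and consider one of the given triples. Put $U=U(x,y)$ and
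$N=UMU^*$. By Theorem B, it suffices to prove that
$T=\Delta_M^{1/4}\Delta_N^{-1/4}$ is not compact.

The right-hand side of (\ref{borchers}) extends to a bounded analytic function
on $-1/2<\mathrm{Im}\,t<0$. Apply both sides to $\Delta_M^{it}m\Omega$, with
$m\in M$, and continue to $t=-i/4$. Since $\Delta_N=U\Delta_MU^*$, we get
\[
T=e^{-xP_+-yP_-}\,U^*.
\]
Suppose $T$ is compact. Then $P_+$ and $P_-$ have a basis of joint
eigenvectors. Their joint point spectrum is countable, and by (\ref{borchers})
it is invariant under $(p_+,p_-)\mapsto(e^{-t}p_+,e^tp_-)$. So it equals
$\{(0,0)\}$, and $T$ is unitary. The Hilbert space is then finite-dimensional,
which is impossible because $M$ is diffuse.

$2^o$ The local algebras of a non-trivial M\"obius covariant net are type III
factors. Let $N\subseteq M$ be the algebras of two intervals at inner distance
$\delta$. This means that a M\"obius transformation takes the intervals to
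$(-e^{-\delta},e^{-\delta})\subset(-1,1)$. By \cite[Section 3]{BDL}, the
operator $\Delta_M^{1/4}\Delta_N^{-1/4}$ equals $e^{-\delta L_0}$ up to unitary
factors. So $Z_i=\mathrm{Tr}\,e^{-2\delta L_0}$ for every $i$, and the
condition $d(1-1/Z_i)\leq1$ of Theorem B is the stated one.
\end{proof}

\end{document}
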